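\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\bbQ}{{\mathbb{Q}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\begin{document}
\title[Sparse Sums of Squares]{Sums of Squares of Sublinear Size for $(1+x)^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
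We prove that $(1+x)^d$ is a linear combination of squares of polynomials having
$O(d^{1-\eta})$ monomials in all, where $\eta>0$ is an absolute constant. So the
support-sum of this polynomial, the test case proposed by Dutta, Saxena, and
Thierauf, has no linear lower bound. The same estimate holds with higher powers in
place of squares, and for every polynomial whose coefficients satisfy a linear
recurrence of bounded order and degree.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Several approaches to lower bounds for arithmetic circuits lead to questions about
sparse polynomials in one variable (see \cite{Dut,DST1,DST2,Koi}). This paper
concerns one of the most concrete: how many monomials are needed to write $(1+x)^d$
as a combination of squares? Throughout, $\bbF$ is a field, and $\abs{f}$ is the
number of nonzero coefficients of $f\in\bbF[x]$.

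\begin{definition}
Let $r\ge2$. An {\it $r$-representation\/} of $f\in\bbF[x]$ is an identity
\begin{equation} \label{1.1}
f=\sum_{i=1}^s \lambda_i f_i^{\,r}, \qquad \lambda_i\in\bbF,\quad f_i\in\bbF[x]
\end{equation}
Its {\it length\/} is $s$ and its {\it size\/} is $\sum_i\abs{f_i}$. The least size
of a $2$-representation is the {\it support-sum}, $S(f)$.
\end{definition}

If $2\ne0$ in $\bbF$, counting monomials and using $4f=(f+1)^2-(f-1)^2$ gives
\begin{equation} \label{1.2}
\abs{f}^{1/2}\le S(f)\le 2\abs{f}+2
\end{equation}
For a generic polynomial of degree $d$, $S(f)$ has order $d$.
Dutta--Saxena--Thierauf \cite{DST2} proved that a lower bound $d^{1/2+\varepsilon}$
for an explicit family would separate the classes VP and VNP.

The same authors put forward $(1+x)^d$ as a test case in \cite{DST1}. They
conjectured that writing it as a sum of fixed powers takes a number of monomials of
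order $d$, and they proved this over the ring of integers of any number field. (On
the ways of counting monomials, see Remark~2 below.) For the support-sum, the
question is whether, for some $c>0$ and all $d$,
\begin{equation} \label{1.3}
S((1+x)^d)\ge cd
\end{equation}
The case for \eqref{1.3} comes from Haj\'os's lemma \cite{Haj}: in characteristic
zero, a nonzero polynomial divisible by $(1+x)^d$ has more than $d$ monomials.
Dutta \cite{Dut} conjectured a similar extension of Descartes' rule, namely that a
real polynomial $f\ne0$ has $O(S(f))$ real zeros. For even $d$, a single square gives
$S((1+x)^d)\le\frac d2+1$, and we know of no earlier upper bound that is $o(d)$.

We will show that \eqref{1.3} fails by a power of $d$.

\begin{theorem} \label{T1.1}
There are an absolute constant $\eta>0$ and constants $C_r$ with the following
property. Let $r\ge2$, and let $\bbF$ have characteristic zero or larger than $r$.
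For every $d\ge1$, $(1+x)^d$ has an $r$-representation over $\bbF$ with
\begin{equation} \label{1.4}
\text{\rm length}\le C_r\,d^{1/2}, \qquad \text{\rm size}\le C_r\,d^{1-\eta}
\end{equation}
In particular, $S((1+x)^d)=O(d^{1-\eta})$ over $\bbQ$, and over every field in which
$2\ne0$.
\end{theorem}

\begin{remarks}
1. The proof is constructive, but the $\eta$ it gives is extremely small. We do not
determine the true exponent, and a lower bound $d^{1/2+\varepsilon}$ remains
possible.

\smallskip
2. The principal measure in \cite{DST1} is the support-union, in which a monomial
shared by several $f_i$ is counted once. It is at most the size, so \eqref{1.4} bounds
it too. For that measure, however, a saving is easy. Any $f$ of degree $d$ can be
written $\sum_{j<m}x^jg_j(x^m)$, and the proof of Lemma~\ref{L2.1} then gives length
$O(m)$ with at most $m+d/m$ distinct monomials. No such general saving exists for
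the size.

\smallskip
3. The definition of $S$ places no restriction on the length. We leave open whether
size $o(d)$ can be reached when the length is confined to $d^\delta$ for a small
$\delta>0$.
\end{remarks}

In characteristic zero, all we use about the binomial coefficients is their
recurrence. For $q\in\bbF\setminus\{0\}$, put
\begin{equation} \label{1.5}
y_n=1+q+\dots+q^{n-1}, \qquad y_0=0
\end{equation}
The main case is $q=1$, where $y_n=n$.

\begin{definition}
Let $\rho,d\ge1$. We call $f=\sum_{n=0}^d c_nx^n$ {\it recursive of type\/} $\rho$
if there are $q\ne0$, with $y_1,\dots,y_d$ all nonzero, and polynomials
$A_0,\dots,A_\rho\in\bbF[y]$ of degree at most $\rho$, with $A_0\ne0$, so that
\begin{equation} \label{1.6}
A_0(y_n)\,c_n=\sum_{s=1}^\rho A_s(y_n)\,c_{n-s}, \qquad \rho\le n\le d
\end{equation}
\end{definition}

\begin{theorem} \label{T1.2}
Let $r$ and $\bbF$ be as in Theorem~\ref{T1.1}. If $f=\sum_{n=0}^dc_nx^n$ is recursive
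of type $\rho$, it has an $r$-representation with
\begin{equation} \label{1.7}
\text{\rm length}\le C_r\,\rho^2d^{1/2}, \qquad
\text{\rm size}\le C_r\,\rho^2d^{1-\eta}
\end{equation}
\end{theorem}

The closest earlier work is on rigidity in the sense of Valiant \cite{Val}.
Pudl\'ak--R\"odl--Sgall \cite{PRS} found an unexpected upper bound on the rigidity of
the family of cyclic shifts. After the work of Alman--Williams \cite{AW} on the
Walsh--Hadamard matrix, Dvir--Liu \cite{DL} proved that a large complex $M\times M$
Toeplitz matrix can be brought to rank $o(M)$ by changing $M^\varepsilon$ entries in
each row and column. The array $\binom{d}{mi+j}$, indexed by $i$ and $j$, is not
Toeplitz. Our point is that after one linear change of coordinates, the same for all
$i$, and a scaling of the rows, it becomes a stack of Toeplitz matrices. That change
is costly, but it is paid for only once.

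We also mention the recent disproof \cite{Tau} of Koiran's real $\tau$-conjecture
\cite{Koi}. It gives polynomials of degree $2^n-1$ with $2^n-1$ positive zeros that
are sums of products of sparse polynomials, of total size $2^{o(n)}$. In a problem
about counting zeros, one may choose the polynomial along with its representation.
In Theorems~\ref{T1.1} and \ref{T1.2}, every coefficient is prescribed.

The paper is arranged as follows. Section~\ref{s2} replaces powers by products and
explains how size is counted. Section~\ref{s3} is about translates in a group
algebra, and Section~\ref{s4} applies it to Toeplitz sums. Section~\ref{s5} connects
these sums to the values of a polynomial along a progression. Section~\ref{s6} proves
Theorem~\ref{T1.2}, Section~\ref{s7} proves Theorem~\ref{T1.1}, and Section~\ref{s8}
gives further examples. The proofs use none of the results quoted above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
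\section{Generalities} \label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Products are easier to handle than powers. By a {\it product representation\/} of
$f$, we mean an identity
\begin{equation} \label{2.1}
f=\sum_{i=1}^s g_ih_i
\end{equation}
with nonzero $g_i,h_i\in\bbF[x]$. Its length is $s$ and its size is
$\sum_i(\abs{g_i}+\abs{h_i})$. Both add when representations are added. The empty sum
represents $0$.

\begin{lemma} \label{L2.1}
Let $r\ge2$, and let $\bbF$ have characteristic zero or larger than $r$. If $f$ has a
product representation of length $s$ and size $T$, then it has an $r$-representation
of length at most $(r+1)^2s$ and size at most $2(r+1)^2T$.
\end{lemma}

\begin{proof}
As a polynomial in $u$ and $v$, $(1+ug+vh)^r$ has degree at most $r$ in each variable,
and the coefficient of $uv$ is $r(r-1)gh$. The elements $0,1,\dots,r$ of $\bbF$ are
distinct. So, by interpolation, $gh$ is a linear combination of the $(r+1)^2$
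polynomials $(1+ug+vh)^r$ with $u,v\in\{0,\dots,r\}$. For nonzero $g$ and $h$,
\[
\abs{1+ug+vh}\le2(\abs{g}+\abs{h})
\]
Apply this to each term of \eqref{2.1}.
\end{proof}

All our savings will come from using the same short polynomial in many places.

\begin{lemma} \label{L2.2}
Let $g_1,\dots,g_W$ be polynomials of degree less than $M$. For $i$ in a finite set,
let $P_i$ be a linear combination of at most $\kappa_i$ of them. Then, for any
$\gamma_i\in\bbF$ and integers $e_i\ge0$, the polynomial $\sum_i\gamma_ix^{e_i}P_i$ has
a product representation with
\begin{equation} \label{2.2}
\text{\rm length}\le W, \qquad \text{\rm size}\le MW+\sum_i\kappa_i
\end{equation}
\end{lemma}

\begin{proof}
Write $P_i=\sum_j\lambda_{ij}g_j$ with at most $\kappa_i$ nonzero terms. Then
\begin{equation} \label{2.3}
\sum_i\gamma_ix^{e_i}P_i
=\sum_{j=1}^W g_j\cdot\Bigl(\sum_i\gamma_i\lambda_{ij}x^{e_i}\Bigr)
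\end{equation}
The first factors have at most $MW$ monomials in all, and the second factors at most
$\sum_i\kappa_i$. Discard any terms that vanish.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translates in a Group Algebra} \label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G=\prod_{\ell\in L}G_\ell$ be a finite product of finite abelian groups. We write
$[a]$ for the basis element of the group algebra $\bbF[G]$ that belongs to $a\in G$,
so $[a][b]=[a+b]$ and $[0]=1$. Each $G_\ell$ is viewed as a subgroup of $G$. For
$u=(u_\ell)\in G$, let
\begin{equation} \label{3.1}
Z(u)=\{\ell\mid u_\ell=0\}, \qquad
\varphi_u=\prod_{\ell\notin Z(u)}([u_\ell]-1)
\end{equation}
Given a real number $\tau$, define
\begin{align}
H&=\{v\in G\mid \#Z(v)>\tau\} \label{3.2}\\
E_a&=\{u\in G\mid \#(Z(a)\cup Z(u))\le\tau\} \label{3.3}
\end{align}

\begin{theorem} \label{T3.1}
For every $h\in\bbF[G]$ and $a\in G$,
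\begin{equation} \label{3.4}
[a]h\in\spn\{\varphi_vh\mid v\in H\}+\spn\{\varphi_u\mid u\in E_a\}
\end{equation}
\end{theorem}

\begin{remarks}
1. The first space in \eqref{3.4} does not depend on $a$, and the second does not
depend on $h$.

\smallskip
2. Expanding a tensor product and separating its terms at a threshold is the method
behind the nonrigidity of Kronecker products; see Alman \cite{Alm} and Kivva
\cite{Kiv}.
\end{remarks}

\begin{proof}
Let $I_\ell$ be the ideal in $\bbF[G_\ell]$ of elements whose coefficients sum to zero.
The elements $[b]-1$ with $b\in G_\ell\setminus\{0\}$ form a basis of $I_\ell$, and
together with $1$ they form a basis of $\bbF[G_\ell]$. Thus, for $J\subset L$,
\[
\bigotimes_{\ell\in J}\bbF[G_\ell]\otimes\bigotimes_{\ell\notin J}I_\ell
\]
is an ideal of $\bbF[G]=\bigotimes_\ell\bbF[G_\ell]$ with basis
$\{\varphi_u\mid Z(u)\subset J\}$. Taking $J=Z(v)$, we get
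\begin{equation} \label{3.5}
\varphi_vh\in\spn\{\varphi_u\mid Z(u)\subset Z(v)\}
\end{equation}

Write $v\preceq a$ if $v_\ell\in\{0,a_\ell\}$ for all $\ell$. Then
\begin{equation} \label{3.6}
[a]h=\prod_{\ell\notin Z(a)}\bigl(1+([a_\ell]-1)\bigr)\,h
=\sum_{v\preceq a}\varphi_vh
\end{equation}
The terms with $v\in H$ lie in the first space in \eqref{3.4}. Suppose $v\preceq a$
and $v\notin H$. Since $Z(a)\subset Z(v)$, each $u$ in \eqref{3.5} has
$Z(a)\cup Z(u)\subset Z(v)$, a set with at most $\tau$ elements. Hence $u\in E_a$, and
$\varphi_vh$ lies in the second space.
\end{proof}

When the groups $G_\ell$ are not too small, $Z(a)\cup Z(u)$ is typically about twice
as large as $Z(v)$. A threshold between the two typical sizes makes both $H$ and the
average $E_a$ small.

\begin{proposition} \label{P3.2}
Let $p_\ell=\#G_\ell$, $\mu=\sum_\ell p_\ell^{-1}$, $\nu=\sum_\ell p_\ell^{-2}$, and
$\tau=\frac32\mu$. Then
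\begin{align}
\#H&\le(\#G)\,e^{-\mu/10} \label{3.7}\\
\sum_{a\in G}\#E_a&\le(\#G)^2\,e^{-\mu/15+\nu/4} \label{3.8}
\end{align}
\end{proposition}

\begin{proof}
Summing one coordinate at a time,
\begin{align*}
\#H\le(\tfrac32)^{-\tau}\sum_{v\in G}(\tfrac32)^{\#Z(v)}
&=(\#G)\,(\tfrac32)^{-\tau}\prod_\ell\Bigl(1+\frac1{2p_\ell}\Bigr)\\
&\le(\#G)\exp\bigl(\mu(\tfrac12-\tfrac32\log\tfrac32)\bigr)
\end{align*}
Since $\frac32\log\frac32>0.6$, this gives \eqref{3.7}.

Exactly $2p_\ell-1$ of the $p_\ell^2$ pairs $(a_\ell,u_\ell)$ have a zero entry.
Therefore,
\begin{align*}
\sum_a\#E_a&\le(\tfrac43)^{\tau}\sum_{a,u\in G}(\tfrac34)^{\#(Z(a)\cup Z(u))}\\
&=(\#G)^2\,(\tfrac43)^{\tau}\prod_\ell
\Bigl(1-\frac1{2p_\ell}+\frac1{4p_\ell^2}\Bigr)\\
&\le(\#G)^2\exp\bigl(\mu(\tfrac32\log\tfrac43-\tfrac12)+\tfrac14\nu\bigr)
\end{align*}
Since $\frac32\log\frac43<0.432<\frac12-\frac1{15}$, this gives \eqref{3.8}.
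\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toeplitz Sums} \label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from $G$ to an interval of integers.

\begin{theorem} \label{T4.1}
There is an absolute integer $\beta\ge3$ for which the following holds. Let $k\ge1$
and $M=\beta^k$, and let $w_0,\dots,w_{M-1}$ lie in a vector space $V$ over $\bbF$.
There is a set $\calA\subset V$ and, for each function
$t\colon\{1-M,\dots,M-1\}\to\bbF$, a set $\calB_t\subset V$, so that
\begin{enumerate}
\item[{\rm(i)}] $\#\calA\le2^kM$ and $\#\calB_t\le e^{-k}M$.
\item[{\rm(ii)}] For $0\le a<M$, the vector
\begin{equation} \label{4.1}
\sum_{j=0}^{M-1}t(a-j)\,w_j
\end{equation}
is a linear combination of at most $\kappa_a$ elements of $\calA\cup\calB_t$, where
\begin{equation} \label{4.2}
\sum_{a=0}^{M-1}\kappa_a\le2e^{-k}M^2
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remarks}
1. It is essential that $\calA$ does not depend on $t$.

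\smallskip
2. Over $\bbC$, the theorem of Dvir--Liu \cite{DL} gives a statement of this kind
with a saving that is smaller than any power of $M$. Used in place of
Theorem~\ref{T4.1}, it would lead to size $o(d)$ over $\bbC$. Products of many distinct
primes also appear in their proof.
\end{remarks}

\begin{proof}
The sum of the reciprocals of the primes diverges, so we can fix a finite set $\calP$
of primes, containing $2$ and $3$, with
\begin{equation} \label{4.3}
\sum_{p\in\calP}\frac1p\ge45
\end{equation}
Define $\beta$ by $2\beta=\prod_{p\in\calP}p$, and let $G=(\bbZ/2\beta\bbZ)^k$. Then
$\#G=2^kM$. By the Chinese remainder theorem, $G$ is the product of $k$ copies of
$\bbZ/p\bbZ$ for each $p\in\calP$. We use this as the decomposition
$G=\prod G_\ell$ of Section~\ref{s3}, with $\tau=\frac32\mu$. Here $\mu\ge45k$ and
$\nu\le k$, so Proposition~\ref{P3.2} gives
\begin{align}
\#H&\le M\,(2e^{-9/2})^k\le e^{-k}M \label{4.4}\\
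\sum_{a\in G}\#E_a&\le M^2\,(4e^{-11/4})^k\le e^{-k}M^2 \label{4.5}
\end{align}

For an integer $0\le a<M$, let $\iota(a)\in G$ be the vector of its $k$ digits in base
$\beta$. A difference of two digits lies strictly between $-\beta$ and $\beta$, so it
is determined by its residue modulo $2\beta$. Thus $\iota$ is injective, and
$\iota(j)-\iota(a)$ determines the integer $a-j$. Given $t$, we may therefore define
$h_t=\sum_uh_t(u)[u]$ by
\begin{equation} \label{4.6}
h_t(\iota(j)-\iota(a))=t(a-j), \qquad 0\le a,j<M
\end{equation}
and $h_t(u)=0$ for all other $u$.

Let $\pi\colon\bbF[G]\to V$ be the linear map that sends $[\iota(j)]$ to $w_j$ and the
other basis elements to $0$. By \eqref{4.6},
\begin{equation} \label{4.7}
\pi([\iota(a)]h_t)=\sum_{j=0}^{M-1}t(a-j)\,w_j
\end{equation}
Put
\begin{equation} \label{4.8}
\calA=\{\pi(\varphi_u)\mid u\in G\}, \qquad
\calB_t=\{\pi(\varphi_vh_t)\mid v\in H\}
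\end{equation}
Then (i) follows from \eqref{4.4}. Applying $\pi$ to \eqref{3.4} shows that we can take
$\kappa_a=\#H+\#E_{\iota(a)}$, and \eqref{4.2} follows from \eqref{4.4} and
\eqref{4.5}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Interpolation Along a Progression} \label{s5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $q\ne0$. The numbers \eqref{1.5} satisfy
\begin{equation} \label{5.1}
y_{n+j}=y_j+q^jy_n, \qquad n,j\ge0
\end{equation}
In particular, if $y_1,\dots,y_n$ are nonzero, then $y_0,\dots,y_n$ are distinct.

\begin{theorem} \label{T5.1}
Let $k,m\ge1$, $M=\beta^k$, and $N\ge M$. Suppose $y_n\ne0$ for $1\le n\le m(N-1)$. Let
$Q\in\bbF[y,x]$ have degree less than $M$ in each variable. Then, for any
$\gamma_i\in\bbF$, the polynomial
\begin{equation} \label{5.2}
\sum_{M\le i<N}\gamma_i\,x^{mi}\,Q(y_{mi},x)
\end{equation}
has a product representation with
\begin{equation} \label{5.3}
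\text{\rm length}\le2^kM+e^{-k}N, \qquad
\text{\rm size}\le2^kM^2+3e^{-k}NM
\end{equation}
\end{theorem}

\begin{remark}
The proof starts from the fact that Lagrange's formula along a progression is a
convolution. This is familiar in computer algebra; see Bostan--Gaudry--Schost
\cite{BGS}.
\end{remark}

\begin{proof}
Put $z_i=y_{mi}$. By \eqref{5.1},
\begin{equation} \label{5.4}
z_i-z_j=q^{mj}z_{i-j}\ne0, \qquad 0\le j<i<N
\end{equation}
Let $V$ be the space of polynomials in $x$ of degree less than $M$. Define
\begin{equation} \label{5.5}
\omega(y)=\prod_{j=0}^{M-1}(y-z_j), \qquad
w_j=\frac{Q(z_j,x)}{q^{mj}\,\omega'(z_j)}\in V \quad (0\le j<M)
\end{equation}
Lagrange's formula at the nodes $z_0,\dots,z_{M-1}$ and \eqref{5.4} give
\begin{equation} \label{5.6}
Q(z_i,x)=\omega(z_i)\sum_{j=0}^{M-1}\frac{w_j}{z_{i-j}}, \qquad M\le i<N
\end{equation}

Let $B=\lfloor N/M\rfloor$. For $1\le b\le B$ and $-M<s<M$, let $t_b(s)=1/z_{bM+s}$ if
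$bM+s<N$, and $t_b(s)=0$ otherwise. Each $i$ in \eqref{5.6} is uniquely $bM+a$ with
$1\le b\le B$ and $0\le a<M$, and the sum in \eqref{5.6} is then
$\sum_jt_b(a-j)w_j$.

The vectors $w_j$ do not depend on $b$, so Theorem~\ref{T4.1} supplies one set $\calA$
for all $b$. The union
\[
\calA\cup\calB_{t_1}\cup\dots\cup\calB_{t_B}
\]
has $W\le2^kM+e^{-k}N$ elements. Each $Q(z_i,x)$ in \eqref{5.6} is a linear combination
of some of them, and by \eqref{4.2}, the numbers of elements used add up to at most
\[
2e^{-k}M^2B\le2e^{-k}NM
\]
Lemma~\ref{L2.2} now gives \eqref{5.3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recursive Polynomials} \label{s6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

With $\beta$ as in Theorem~\ref{T4.1}, set
\begin{equation} \label{6.1}
K=2e\beta^2, \qquad \eta=\frac1{2\log K}
\end{equation}
Note that $\eta<\frac14$. By Lemma~\ref{L2.1}, Theorem~\ref{T1.2} is a consequence of
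the following result, which holds over every field.

\begin{theorem} \label{T6.1}
If $f=\sum_{n=0}^dc_nx^n$ is recursive of type $\rho$, it has a product representation
with
\begin{equation} \label{6.2}
\text{\rm length}\le(2+4K^{1/2})\,\rho^2d^{1/2}, \qquad
\text{\rm size}\le41\,\rho^2d^{1-2\eta}
\end{equation}
\end{theorem}

We cut $f$ into blocks of $m$ consecutive coefficients. For $m(i+1)\le d+1$, let
\begin{equation} \label{6.3}
P_i(x)=\sum_{j=0}^{m-1}c_{mi+j}\,x^j
\end{equation}
Call such an $i$ {\it regular\/} if $A_0(y_n)\ne0$ for $mi\le n<m(i+1)$. The next lemma
takes $m$ steps of the recurrence at once, as in the method of
Chudnovsky--Chudnovsky \cite{CC}.

\begin{lemma} \label{L6.2}
Let $m\ge\rho$. There are $Q_0,\dots,Q_{\rho-1}\in\bbF[y,x]$, of degree less than
$\rho m$ in $y$ and less than $m$ in $x$, so that for each regular $i$, there are
$\gamma_{il}\in\bbF$ with
\begin{equation} \label{6.4}
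P_i(x)=\sum_{l=0}^{\rho-1}\gamma_{il}\,Q_l(y_{mi},x)
\end{equation}
\end{lemma}

\begin{proof}
Let $A_{s,j}(y)=A_s(y_j+q^jy)$. This has degree at most $\rho$, and $A_{0,j}\ne0$. By
\eqref{5.1},
\begin{equation} \label{6.5}
A_{s,j}(y_{mi})=A_s(y_{mi+j})
\end{equation}
For $0\le l<\rho$, define rational functions $u_{l,j}(y)$ by $u_{l,j}=\delta_{lj}$ for
$0\le j<\rho$, and
\begin{equation} \label{6.6}
A_{0,j}\,u_{l,j}=\sum_{s=1}^\rho A_{s,j}\,u_{l,j-s}, \qquad \rho\le j<m
\end{equation}
Let $D_j=\prod_{\rho\le n\le j}A_{0,n}$, a product of $\sigma_j=\max(0,j-\rho+1)$
factors. For $\rho\le j<m$, \eqref{6.6} can be written
\[
D_ju_{l,j}=\sum_{s=1}^\rho A_{s,j}\,\frac{D_{j-1}}{D_{j-s}}\,(D_{j-s}u_{l,j-s})
\]
By induction on $j$, $D_ju_{l,j}$ is a polynomial of degree at most $\rho\sigma_j$.
Hence
\begin{equation} \label{6.7}
Q_l(y,x)=D_{m-1}(y)\sum_{j=0}^{m-1}u_{l,j}(y)\,x^j
\end{equation}
is a polynomial whose degree in $y$ is at most $\rho\sigma_{m-1}<\rho m$.

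If $i$ is regular, then $D_{m-1}(y_{mi})\ne0$. By \eqref{1.6}, \eqref{6.5}, and
\eqref{6.6}, the two sequences $c_{mi+j}$ and $\sum_lc_{mi+l}u_{l,j}(y_{mi})$ satisfy
the same recurrence in $j$, with nonzero leading coefficients. They agree for
$j<\rho$, so they agree for all $j<m$. This is \eqref{6.4} with
$\gamma_{il}=c_{mi+l}/D_{m-1}(y_{mi})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T6.1}]
Choose the integer $k\ge0$ with $K^k\le d<K^{k+1}$, and let $M=\beta^k$. By
\eqref{6.1},
\begin{equation} \label{6.8}
2^kM^2=e^{-k}K^k\le e^{-k}d, \qquad e^{-k}\le e\,d^{-2\eta}
\end{equation}

Suppose first that $M\le\rho^2$. Since $\beta>e$, we have $e^k\le\rho^2$, so
$d\le e\rho^2d^{1-2\eta}$. In this case, $f=f\cdot1$ has size at most $3d$ and obeys
\eqref{6.2}.

Now let $M>\rho^2$, so that $k\ge1$. Put
\[
m=\lfloor M/\rho\rfloor, \qquad N=\lfloor(d+1)/m\rfloor
\]
Then $m\ge\rho$ and $M/(2\rho)\le m\le M/\rho$. Since $d\ge M^2\ge mM$, we have
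$N\ge M$. Also $m(N-1)\le d$, and
\begin{equation} \label{6.9}
NM\le4\rho d
\end{equation}

Let $R$ be the set of regular $i$ with $M\le i<N$, and write
\begin{equation} \label{6.10}
f=f_0+\sum_{i\in R}x^{mi}P_i
\end{equation}
Since $y_0,\dots,y_d$ are distinct and $A_0$ has at most $\rho$ zeros, at most $\rho$
blocks are not regular. The polynomial $f_0$ consists of these blocks, the first $M$
blocks, and fewer than $m$ final terms. Thus,
\begin{equation} \label{6.11}
\abs{f_0}\le m(\rho+M+1)\le3M^2
\end{equation}
We represent $f_0$ as $f_0\cdot1$.

By Lemma~\ref{L6.2} and $\rho m\le M$, the sum in \eqref{6.10} is a sum of $\rho$
polynomials of the form \eqref{5.2}, with $\gamma_i=0$ for $i\notin R$. Apply
Theorem~\ref{T5.1} to each. By \eqref{6.8}, \eqref{6.9}, and \eqref{6.11}, the total size
is at most
\begin{align*}
4M^2+\rho\,(2^kM^2+3e^{-k}NM)&\le(2+\rho+12\rho^2)\,e^{-k}d\\
&\le15e\,\rho^2d^{1-2\eta}
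\end{align*}
and $15e<41$.

The total length is at most
\begin{equation} \label{6.12}
1+\rho\,(2^kM+e^{-k}N)\le1+\rho\,(2\beta)^k+4\rho^2d\,(e\beta)^{-k}
\end{equation}
Since $(2\beta)^2\le K\le(e\beta)^2$, we have $(2\beta)^k\le d^{1/2}$ and
$(e\beta)^k\ge(d/K)^{1/2}$. So \eqref{6.12} gives the bound on the length in
\eqref{6.2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Powers of a Binomial} \label{s7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In characteristic zero, Theorem~\ref{T1.1} is a special case of what we have proved.
Small positive characteristic is handled by the Frobenius identity.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
By Lemma~\ref{L2.1}, it suffices to find a product representation of length
$O(d^{1/2})$ and size $O(d^{1-\eta})$, with absolute constants. Let $p$ be the
characteristic of $\bbF$.

Suppose $p=0$ or $p>d$. The coefficients $c_n=\binom dn$ satisfy
\begin{equation} \label{7.1}
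n\,c_n=(d-n+1)\,c_{n-1}
\end{equation}
So $(1+x)^d$ is recursive of type $1$ with $q=1$, and Theorem~\ref{T6.1} applies.

Suppose $0<p\le d$. If $P$ is a power of $p$ and $d=d_0+Pd_1$ with $0\le d_0<P$, then
\begin{equation} \label{7.2}
(1+x)^d=(1+x)^{d_0}\,(1+x^P)^{d_1}
\end{equation}
If $p<d^{1/2}$, let $P$ be the least power of $p$ with $P\ge d^{1/4}$. Then
$P\le d^{3/4}$, and \eqref{7.2} is a single product of size at most
$P+d/P+1\le3d^{3/4}$.

If $p\ge d^{1/2}$, take $P=p$. By the first case (or trivially, if $d_0=0$),
$(1+x)^{d_0}$ has a product representation of length $O(d^{1/2})$ and size at most
$41p^{1-2\eta}$. Multiply one factor in each product by $(1+x^p)^{d_1}$, which has at
most $2d/p$ monomials. The length does not change, and the size becomes at most
\[
82\,d\,p^{-2\eta}\le82\,d^{1-\eta} \qedhere
\]
\end{proof}

\begin{remark}
It follows that Haj\'os's lemma has no linear analog for sums of squares. For some
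$c>0$ and arbitrarily large $T$, there is a nonzero $f\in\bbQ[x]$ with $S(f)\le T$ that
vanishes at $-1$ to order at least $cT^{1+\eta}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Examples} \label{s8}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $\bbF$ has characteristic zero. The constants in
Theorem~\ref{T1.2} do not depend on the coefficients of the recurrence, so all
parameters below may vary with $d$.

\begin{example}[Few distinct zeros] \label{E8.1}
Let $f$ have degree $d$ and at most $\rho$ distinct nonzero roots $\zeta_j$ in the
algebraic closure, with multiplicities $m_j$. Let $m_0\ge0$ be its order at $0$. Then
\begin{equation} \label{8.1}
\frac{xf'(x)}{f(x)}=m_0+\sum_j\frac{m_jx}{x-\zeta_j}
=\frac{\sum_{s=0}^\rho a_sx^s}{\sum_{s=0}^\rho b_sx^s}
\end{equation}
with $a_s,b_s\in\bbF$ and $b_0=1$. Clearing denominators gives
\[
\sum_{s=0}^\rho\bigl(b_s(n-s)-a_s\bigr)c_{n-s}=0
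\]
so $f$ is recursive of type $\rho$, and $S(f)\le C_2\rho^2d^{1-\eta}$. Hence a family
with $S(f)\ge cd$ must have at least a constant times $d^{\eta/2}$ distinct zeros.
\qed
\end{example}

\begin{example}[Differential equations] \label{E8.2}
Let a formal power series $\sum c_nx^n$ be annihilated by a nonzero operator
$\sum_{0\le i,j\le\sigma}a_{ij}x^i(d/dx)^j$, where $\sigma\ge1$. Let $i_0$ be the least
value of $i-j$ with $a_{ij}\ne0$. The coefficient of $x^{n+i_0}$ gives
\[
\sum_{s=0}^{2\sigma}B_s(n-s)\,c_{n-s}=0, \qquad
B_s(y)=\sum_{i-j=i_0+s}a_{ij}\,j!\binom yj
\]
and $B_0\ne0$. So every partial sum is recursive of type $2\sigma$.

Thus $S(f)=O(d^{1-\eta})$ for the Taylor polynomials of $e^x$, and for the Jacobi,
Laguerre, and Hermite polynomials, uniformly in their parameters. The Chebyshev
polynomial of degree $d$ has $d$ real zeros, so it does not obey the linear bound on
real zeros proposed in \cite{Dut}.
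\qed
\end{example}

\begin{example}[The case $q\ne1$] \label{E8.3}
The coefficients of $\sum_{n=0}^d2^{n^2}x^n$ satisfy $2c_n=4^nc_{n-1}$, and
$4^n=1+3y_n$ when $q=4$. If $q\ne0$ is not a root of unity, the coefficients of
$\prod_{j=0}^{d-1}(1+q^jx)$ satisfy
\[
(1-q^n)\,c_n=(q^{n-1}-q^d)\,c_{n-1}
\]
and $q^n=1+(q-1)y_n$. Both polynomials are recursive of type $1$, so both have
support-sum $O(d^{1-\eta})$.
\qed
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
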